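\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ti}{\textup i}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Non-vanishing of Rosengren's polynomials]
{Non-vanishing of Rosengren's polynomials for the supersymmetric eight-vertex model. A Wronskian proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosengren introduced a four-dimensional lattice of symmetric functions related to the supersymmetric eight-vertex model. He proved that none of them vanishes identically, so that the associated spaces of theta functions have the expected dimension. We give a short proof, based on counting the zeroes of a Wronskian. The same count yields his sharper non-vanishing statement at the trigonometric cusp. When the expected dimension is positive, we obtain the dimension formula for every modulus, and not only for a generic one.
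\end{abstract}

\maketitle

\section{Introduction}

Elliptic lattice models with $\Delta=\pm1/2$ give rise to several families of special polynomials. Bazhanov and Mangazeev \cite{bm} met them in the ground state eigenvalue of Baxter's $Q$-operator, Rosengren \cite{r0} in the partition function of the three-colour model, and Zinn-Justin \cite{zj} in a sum rule for the XYZ chain.

In \cite{r1}, Rosengren embedded these polynomials in a single family $T_n^{(\mathbf k)}$. Here $n\in\mathbb Z$, $\mathbf k\in\mathbb Z^4$, and the number of variables is $m=2n-|\mathbf k|\geq0$. His fundamental result is that $T_n^{(\mathbf k)}$ is never identically zero and that, correspondingly, a certain space $\Theta_n^{\mathbf k}$ of theta functions has dimension $m$; see \cite[Thm.~2.4 and Cor.~3.9]{r1} and \cite[Thm.~2.1]{rs}. Both the Schr\"odinger equation of \cite{r2} and the identification with Painlev\'e tau functions in \cite{r3} depend on it.

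The only earlier proof that we know of is the original one. There, $T_n^{(\mathbf k)}$ is degenerated at a cusp to a product of generalized symplectic and orthogonal characters, evaluated at $\pm1$. To see that these numbers are non-zero, one derives a second determinant formula, of Tsuchiya type, and obtains quadratic recursions from the Jacobi--Desnanot identity. One then solves a boundary case by hypergeometric polynomials and determines all signs by induction, with the help of several symmetries.

We use none of these formulas. To $f\in\Theta_n^{\mathbf k}$ we attach the Wronskian of $f(z)$ and $f(z+1/3)-f(z-1/3)$. It is a non-zero theta function, and the conditions defining $\Theta_n^{\mathbf k}$ account for all but $2m$ of its zeroes. This gives the upper bound on the dimension, see \S\ref{ws}--\ref{ubs}. The lower bound and the non-vanishing of $T_n^{(\mathbf k)}$ then follow from a change of variables, see \S\ref{us}--\ref{lbs}. No limit is taken and no determinant is evaluated. The result, Theorem~\ref{mt}, also specifies for which moduli the dimension formula holds.

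Rosengren's Corollary 3.9 contains one further assertion, namely, the exact order of $T_n^{(\mathbf k)}$ at the cusp $\zeta=-2$. We recover it in \S\ref{cs} from the trigonometric case of the same Wronskian. In \S\ref{cns} we compare our conventions with those of \cite{r1}. The hyperbolic cusps, which are studied separately in \cite[\S4]{r1}, play no role for these results and are not treated here.

The change of variables in \S\ref{us} and the factorization in \S\ref{fs} are due to Rosengren; we include proofs of all that we need. Our two other ideas are known in neighbouring subjects. Counting the zeroes of a Wronskian is the argument behind the Fuchs relation and behind Bolibruch's bound for the splitting type of a bundle with an irreducible logarithmic connection \cite{ab}; see \cite{h} for a related genericity theorem. For $m=0$ we view a quotient of two solutions as a covering with fixed branch points. This is how Lam\'e equations with dihedral monodromy are counted by Chiarellotto \cite{c}, Li\c tcanu \cite{l} and Dahmen \cite{d}. We also mention that the trigonometric problem with conditions at a single point was solved by Fridkin, Stroganov and Zagier \cite{fsz}. No result from these works is used below.

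\section{Preliminaries}

\subsection{Notation}

Let $\operatorname{Im}\tau>0$ and put
$$(\gamma_0,\gamma_1,\gamma_2,\gamma_3)=\left(0,\frac\tau2,\frac{\tau+1}2,\frac12\right),\qquad L=\frac13\,\mathbb Z+\tau\mathbb Z.$$
The lattice $\Lambda=\frac12L$ is the disjoint union of the four cosets $\gamma_j+L$. For a meromorphic function $f$, we write $\ord_zf$ for its order at $z$, and
$$f_\pm(z)=f\left(z\pm\frac13\right),\qquad \sigma f=f_+-f_-.$$
Zeroes and poles are counted with multiplicity.

The indices $n\in\mathbb Z$ and $\mathbf k=(k_0,k_1,k_2,k_3)\in\mathbb Z^4$ are always subject to $m=2n-|\mathbf k|\geq0$, where $|\mathbf k|=\sum_jk_j$. We let $k_j^\pm=\max(\pm k_j,0)$ and $N=n+|\mathbf k^-|$, so that
\begin{equation}\label{nn}2N=m+|\mathbf k^+|+|\mathbf k^-|.\end{equation}

\subsection{Spaces of theta functions}

The space $\Theta_n^{\mathbf k}$ consists of all meromorphic functions $f$ on $\mathbb C$ that have no poles outside $\Lambda$ and satisfy
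\begin{subequations}
\begin{gather}
\label{da}f(z+1)=f(z),\qquad f(-z)=-f(z),\qquad f+f_++f_-=0,\\
\label{db}f(z+\tau)=e^{-6\pi\ti n(\tau+2z)}f(z),\\
\label{dc}\ord_{\gamma_j}f\geq2k_j+1,\qquad\ord_{\gamma_j}\sigma f\geq0,\qquad j=0,1,2,3.
\end{gather}
\end{subequations}
The multiplier in \eqref{db} has period $1/3$, so $\sigma f$ satisfies \eqref{db} as well.

\subsection{The functions $T_n^{(\mathbf k)}$}

With $\zeta$ a parameter, let
\begin{align*}
a(x)&=(\zeta+2)x-\zeta,& e_0(x)&=a(x)(2\zeta+1-3x),\\
h(x)&=x^2(x-2\zeta-1),& e_1(x)&=(x-2\zeta-1)\big((\zeta+2)x-3\zeta\big).
\end{align*}
For $0\leq i\leq N-1$, define
\begin{align*}
P_{2i+1}&=h^ia^{N-1-i},&\hat\sigma P_{2i+1}&=e_0P_{2i+1},\\
P_{2i+2}&=xh^ia^{N-1-i},&\hat\sigma P_{2i+2}&=e_1P_{2i+2}.
\end{align*}
We assume that $\zeta\neq0,-1/2$. Then $\ord_0P_j=j-1$, so $P_1,\dots,P_{2N}$ span a space $V$ of dimension $2N$, to which we extend $\hat\sigma$ linearly.

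Let $J\subseteq[2N]=\{1,\dots,2N\}$, and let $\mathbf x$ and $\mathbf x'$ be vectors of total length $|J|$. Writing $\Delta(\mathbf x)=\prod_{i<j}(x_j-x_i)$, we put
$$T_J(\mathbf x;\mathbf x')=\frac1{\Delta(\mathbf x)\Delta(\mathbf x')}\det\begin{pmatrix}P_j(x_i)\\(\hat\sigma P_j)(x_i')\end{pmatrix},$$
with one row for each variable and one column for each $j\in J$. This is a polynomial in the variables and in $\zeta$, symmetric in $\mathbf x$ and in $\mathbf x'$. We write $T=T_{[2N]}$ and let $T_\emptyset=1$.

\begin{lemma}\label{vl}
One has $T_J(\mathbf x;\mathbf x')=0$ if and only if the span of $(P_j)_{j\in J}$ contains some $P\neq0$ such that $\prod_i(x-x_i)$ divides $P$ and $\prod_i(x-x_i')$ divides $\hat\sigma P$.
\end{lemma}

\begin{proof}
Division by $\Delta(\mathbf x)$ amounts to replacing the entries $P_j(x_i)$ by the divided differences $P_j[x_1,\dots,x_i]$, which make sense also for repeated points. By Newton's interpolation formula, $P[x_1,\dots,x_i]=0$ for all $i$ exactly when $\prod_i(x-x_i)$ divides $P$. The same applies to $\mathbf x'$ and $\hat\sigma P$.
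\end{proof}

Next, let
$$\xi_0=2\zeta+1,\qquad\xi_1=\frac\zeta{\zeta+2},\qquad\xi_2=\frac{\zeta(2\zeta+1)}{\zeta+2},\qquad\xi_3=1.$$
At these points, the symmetric polynomial $G(x,y)=\big(a(x)h(y)-a(y)h(x)\big)/(y-x)$ takes the values
\begin{equation}\label{gv}\begin{aligned}
G(x,\xi_0)&=2(\zeta+1)^2x^2,&G(x,\xi_1)&=\frac{2\zeta^2(\zeta+1)^2}{(\zeta+2)^2},\\
G(x,\xi_3)&=2(x-\zeta)^2,&G(x,\xi_2)&=\frac{2\zeta^2\big((\zeta+2)x-2\zeta-1\big)^2}{(\zeta+2)^2}.
\end{aligned}\end{equation}
Let $\boldsymbol\xi^{\mathbf l}$ be the vector in which each $\xi_j$ occurs $l_j$ times. Then, Rosengren's functions are
\begin{equation}\label{tnk}
T_n^{(\mathbf k)}(x_1,\dots,x_m)=\frac{(-1)^{\binom{|\mathbf k^-|}2}\,T(x_1,\dots,x_m,\boldsymbol\xi^{\mathbf k^+};\boldsymbol\xi^{\mathbf k^-})}{2^{|\mathbf k^-|}\prod_{w,w'}G(w,w')},
\end{equation}
where $w$ runs through the entries of $(x_1,\dots,x_m,\boldsymbol\xi^{\mathbf k^+})$ and $w'$ through those of $\boldsymbol\xi^{\mathbf k^-}$. By \eqref{gv}, the denominator is a non-zero rational function.

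\subsection{Statement of results}

\begin{theorem}\label{mt}
The function $T_n^{(\mathbf k)}$ does not vanish identically, and
$$\dim\Theta_n^{\mathbf k}=m.$$
If $m\geq1$, the dimension formula holds for every $\tau$. If $m=0$, it holds for all $\tau$ outside a finite union of $\mathrm{SL}(2,\mathbb Z)$-orbits, which depends on $\mathbf k$.
\end{theorem}

The exception for $m=0$ cannot be removed, see \S\ref{cns}.

\begin{theorem}\label{ct}
Let $E=(k_1+k_2)(n-1)-\lfloor(k_1+k_2-1)^2/4\rfloor$. Then
$$\lim_{\zeta\rightarrow-2}(\zeta+2)^E\,T_n^{(\mathbf k)}(x_1,\dots,x_m)$$
exists and is a non-zero rational function of $x_1,\dots,x_m$.
\end{theorem}

\section{Dimension and non-vanishing}

\subsection{The Wronskian}\label{ws}

For $f$ satisfying \eqref{da}, let
$$W_f=f\,(\sigma f)'-f'\,\sigma f.$$

\begin{lemma}\label{wl}
If $f\neq0$ is meromorphic and satisfies \eqref{da}, then $W_f$ is even, $1/3$-periodic and not identically zero.
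\end{lemma}

\begin{proof}
Since $f$ is odd, $\sigma f$ and $W_f$ are even. From $f_\pm=(-f\pm\sigma f)/2$ and $(\sigma f)_+=f_--f$ we get
\begin{equation}\label{tr}
\begin{pmatrix}f_+\\(\sigma f)_+\end{pmatrix}=\begin{pmatrix}-1/2&1/2\\-3/2&-1/2\end{pmatrix}\begin{pmatrix}f\\\sigma f\end{pmatrix}.
\end{equation}
The matrix has determinant $1$, so $W_f$ has period $1/3$. If $W_f=0$, then the odd function $\sigma f/f$ is constant. Thus $\sigma f=0$, and the second row of \eqref{tr} gives $f=0$.
\end{proof}

Suppose that $0\neq f\in\Theta_n^{\mathbf k}$. Then $F=W_f$ has no poles outside $\Lambda$ and satisfies
\begin{equation}\label{wq}F\left(z+\frac13\right)=F(z),\qquad F(z+\tau)=e^{-12\pi\ti n(\tau+2z)}F(z).\end{equation}
By the argument principle, $\sum_{z\in\mathbb C/L}\ord_zF=4n$ for any non-zero meromorphic solution of \eqref{wq}. By \eqref{dc}, $\ord_{\gamma_j}W_f\geq2k_j$. Since $4n-2|\mathbf k|=2m$, we conclude that
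\begin{equation}\label{key}W_f\text{ has at most }2m\text{ zeroes in }(\mathbb C\setminus\Lambda)/L.\end{equation}

\subsection{The upper bound}\label{ubs}

\begin{proposition}\label{up}
For $\tau$ as in Theorem \ref{mt}, $\dim\Theta_n^{\mathbf k}\leq m$.
\end{proposition}

\begin{proof}
Suppose first that $m=0$ and $0\neq f\in\Theta_n^{\mathbf k}$. Then $R=\sigma f/f$ is an odd elliptic function with periods $1$ and $\tau$, and
$$R'=W_f/f^2,\qquad(1/R)'=-W_f/(\sigma f)^2.$$
By \eqref{key}, $W_f$ has no zeroes outside $\Lambda$. There, $f$ and $\sigma f$ therefore have no common zero, and $R$ is unramified. Being odd, $R$ takes the value $0$ or $\infty$ at each $\gamma_j$. By \eqref{tr}, $R_+=(R+3)/(1-R)$, so $R$ maps $\Lambda$ into
$$B=\{0,3,-3\}\cup\{\infty,-1,1\}.$$
Thus, $R$ presents the torus $\mathbb C/(\mathbb Z+\tau\mathbb Z)$ as a covering of the sphere, branched only over the fixed set $B$.

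The degree of $R$ is bounded independently of $\tau$. Indeed, by \eqref{dc} and \eqref{tr}, each of $f$ and $\sigma f$ has at most $6|\mathbf k^-|$ poles on the torus, and by \eqref{db}, $f$ has $6n$ more zeroes than poles. Hence, $\deg R\leq6n+12|\mathbf k^-|$. As the fundamental group of $\mathbb P^1\setminus B$ is finitely generated, this space has only finitely many coverings of bounded degree. Each of them determines its compactification as a Riemann surface \cite[\S8]{fo}. So the torus belongs to one of finitely many isomorphism classes, that is, $\tau$ belongs to one of finitely many $\mathrm{SL}(2,\mathbb Z)$-orbits.

Next, let $m=1$ and suppose that $\dim\Theta_n^{\mathbf k}\geq2$. Choose non-zero $f,g\in\Theta_n^{\mathbf k}$ and $z_0\notin\Lambda$ with $f(z_0)\neq0$ and $g(z_0)=0$. By \eqref{tr}, the determinant $F=f\,\sigma g-g\,\sigma f$ satisfies \eqref{wq}. It has no poles outside $\Lambda$, and
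$$\sum_{j=0}^3\ord_{\gamma_j}F\geq\sum_{j=0}^3(2k_j+1)=4n+2.$$
Hence $F=0$, which gives $W_g=(g/f)^2W_f$. The even function $W_g$ then vanishes at least twice at both $z_0$ and $-z_0$. These points are distinct modulo $L$, which contradicts \eqref{key}.

Finally, since its elements are odd, raising $k_0$ by one imposes a single linear condition on $\Theta_n^{\mathbf k}$. The case $m\geq2$ thus follows from the case $m=1$ by induction.
\end{proof}

\subsection{Uniformization}\label{us}

The following lemma relates $\hat\sigma$ to $\sigma$. We will apply it both to an elliptic and to a trigonometric function $x$.

\begin{lemma}\label{ul}
Let $x$ be a non-constant, even, $1$-periodic meromorphic function with
\begin{equation}\label{xs}x+x_++x_-=2\zeta+1,\qquad\frac1x+\frac1{x_+}+\frac1{x_-}=\frac{\zeta+2}\zeta,\end{equation}
and let $\phi=x_+-x_-$. For $0\neq P\in V$, put $u_P=\phi\,P(x)/a(x)^{N-1}$. Then $u_P$ is a non-zero solution of \eqref{da}, and $\sigma u_P=(\hat\sigma P)(x)/a(x)^N$.
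\end{lemma}

\begin{proof}
If $\phi=0$, then $x$ has period $1/3$ and is constant by \eqref{xs}. So $u_P\neq0$. The function $v=-xx_+x_-/\zeta$ is even and $1/3$-periodic, and \eqref{xs} says that
$$(X-x)(X-x_+)(X-x_-)=h(X)-v\,a(X).$$
In particular, $v=h(x)/a(x)$. The functions $u_{P_j}$ are therefore $v^i\phi$ and $v^ix\phi$, and it suffices to consider $\phi$ and $x\phi$. Both are odd, and for both the sum of the three translates telescopes to zero. Finally,
\begin{align*}
\sigma\phi&=x_++x_--2x=2\zeta+1-3x=\frac{e_0(x)}{a(x)},\\
\sigma(x\phi)&=3x_+x_--(xx_++xx_-+x_+x_-)=-\frac{3\zeta v}x+(\zeta+2)v=\frac{xe_1(x)}{a(x)}.\qedhere
\end{align*}
\end{proof}

For the rest of this section, let
\begin{equation}\label{xe}x(z)=C\,\frac{\wp(z)-\wp(1/3)}{\wp(z)-\wp(\gamma_1+1/3)},\qquad\zeta=x(1/6),\end{equation}
where $\wp$ has periods $1$ and $\tau$, and $C$ is chosen so that $x(1/2)=1$. This is an even elliptic function of order two, with zeroes $\pm1/3$ and poles $\gamma_1\pm1/3$. In particular, $\zeta$ and the four distinct numbers $x(\gamma_j)$ are finite and non-zero.

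The two sums in \eqref{xs} are $L$-periodic with at most one simple pole modulo $L$, so they are constant. Evaluating them at $z=1/2$ proves \eqref{xs}. We also have
\begin{equation}\label{xg}x(\gamma_j)=\xi_j,\qquad j=0,1,2,3,\end{equation}
and hence $\zeta\neq0,-1/2,-2$. Indeed, the cases $j=0,1$ follow from \eqref{xs}, since $x_\pm(\gamma_0)=0$ and $x_\pm(\gamma_1)=\infty$. At $\gamma_2$ we have $x_+=x_-$. Eliminating this value from \eqref{xs} gives $(x-1)\big((\zeta+2)x-\zeta(2\zeta+1)\big)=0$, and $x(\gamma_2)\neq x(\gamma_3)=1$.

\subsection{Proof of Theorem \ref{mt}}\label{lbs}

Let $K$ be the space of all $P\in V$ such that
$$\ord_{\xi_j}P\geq k_j^+,\qquad\ord_{\xi_j}\hat\sigma P\geq k_j^-,\qquad j=0,1,2,3.$$
By \eqref{nn}, $\dim K\geq m$. We will embed $K$ in $\Theta_n^{\mathbf k}$.

With $q=e^{6\pi\ti\tau}$ and $\theta(w)=\prod_{i\geq0}(1-q^iw)(1-q^{i+1}/w)$, put
$$\Phi_j(z)=\theta\big(e^{6\pi\ti(\gamma_j+z)}\big)\,\theta\big(e^{6\pi\ti(\gamma_j-z)}\big).$$
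This entire function is even and $1/3$-periodic. It has double zeroes on $\gamma_j+L$ and no others. Since $\theta(qw)=-\theta(w)/w$, it satisfies \eqref{db} with $n=1$. For $0\neq P\in K$, the function $f=u_P\Phi_1^N/\prod_j\Phi_j^{k_j^-}$ is therefore a non-zero solution of \eqref{da} and \eqref{db}, without poles outside $\Lambda$. By Lemma~\ref{ul},
$$f=\left(\frac{\Phi_1}{a(x)}\right)^N\frac{\phi\,a(x)P(x)}{\prod_j\Phi_j^{k_j^-}},\qquad\sigma f=\left(\frac{\Phi_1}{a(x)}\right)^N\frac{(\hat\sigma P)(x)}{\prod_j\Phi_j^{k_j^-}}.$$
By \eqref{xg}, $x-\xi_j$ has a double zero at $\gamma_j$ and no other zero modulo periods. As $a(x)=(\zeta+2)(x-\xi_1)$, both $\Phi_1/a(x)$ and $\phi\,a(x)$ are regular at each $\gamma_j$. The latter function is odd and elliptic, so it vanishes there. It follows that $\ord_{\gamma_j}f\geq1+2k_j^+-2k_j^-$ and $\ord_{\gamma_j}\sigma f\geq0$, which is \eqref{dc}.

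Thus, $P\mapsto f$ is a linear injection from $K$ to $\Theta_n^{\mathbf k}$. For $\tau$ as in the theorem, Proposition~\ref{up} gives
$$m\leq\dim K\leq\dim\Theta_n^{\mathbf k}\leq m,$$
which proves the dimension formula. Fix one such $\tau$. Since $\dim K=m$, there are points $x_1,\dots,x_m$ such that no non-zero element of $K$ vanishes at all of them. By Lemma~\ref{vl}, $T(x_1,\dots,x_m,\boldsymbol\xi^{\mathbf k^+};\boldsymbol\xi^{\mathbf k^-})\neq0$. Hence, $T_n^{(\mathbf k)}$ does not vanish identically.\qed

\section{The trigonometric cusp $\zeta=-2$}\label{cs}

We now prove Theorem \ref{ct}. Of the results above, we only need Lemmas \ref{vl}, \ref{wl} and \ref{ul}. We write $\rho_j=\lfloor3(j-1)/2\rfloor$. This sequence is strictly increasing, and $\rho_j=\deg P_j$ when $\zeta=-2$.

\subsection{Non-vanishing at the cusp}

At $\zeta=-2$ we have $\xi_0=-3$ and $\xi_3=1$. The next lemma takes the place of the analysis of character values in \cite[\S3.1 and \S3.3]{r1}.

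\begin{lemma}\label{tl}
Let $\zeta=-2$ and $1\leq r\leq2N$. If all entries of $\mathbf x$ and $\mathbf x'$ belong to $\{-3,1\}$, then $T_{[r]}(\mathbf x;\mathbf x')\neq0$.
\end{lemma}

\begin{proof}
Suppose not, and let $P$ be as in Lemma \ref{vl}. With $t=e^{2\pi\ti z}$, the function $x=-1-t-t^{-1}$ satisfies \eqref{xs} for $\zeta=-2$. Let $f=u_P$, noting that $a=2$ and $\phi=\ti\sqrt3\,(t^{-1}-t)$. Then $f$ and $\sigma f$ are Laurent polynomials in $t$, with exponents of modulus at most $\rho_r+1<3r/2$. By Lemma~\ref{wl}, $W_f$ is a non-zero Laurent polynomial in $t^3$, with exponents of modulus at most $r-1$. It thus has at most $2r-2$ zeroes modulo $\frac13\mathbb Z$.

On the other hand, suppose that $-3$ occurs $\mu$ times in $\mathbf x$ and $\nu$ times in $\mathbf x'$. Since $x+3$ has a double zero at $z=0$, we have $\ord_0f\geq2\mu+1$ and $\ord_0\sigma f\geq2\nu$. So $\ord_0W_f\geq2(\mu+\nu)$. The same argument applies to $x=1$ and $z=1/2$. Together these give at least $2r$ zeroes, a contradiction.
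\end{proof}

\subsection{Proof of Theorem \ref{ct}}\label{fs}

Put $\kappa=\xi_2$, so that $(\zeta+2)\kappa\rightarrow6$ as $\zeta\rightarrow-2$. Since $\xi_1=\kappa/\xi_0$ and $\xi_2=\kappa/\xi_3$, the numerator in \eqref{tnk} is $\pm T(\mathbf x,\kappa/\mathbf y;\mathbf x',\kappa/\mathbf y')$, where
\begin{align*}
\mathbf x&=\big(x_1,\dots,x_m,\boldsymbol\xi^{(k_0^+,0,0,k_3^+)}\big),&\mathbf x'&=\boldsymbol\xi^{(k_0^-,0,0,k_3^-)},\\
\mathbf y&=\boldsymbol\xi^{(k_1^+,0,0,k_2^+)},&\mathbf y'&=\boldsymbol\xi^{(k_1^-,0,0,k_2^-)}
\end{align*}
and division is taken entrywise. Let $\alpha,\alpha',\beta,\beta'$ be the lengths of $\mathbf x,\mathbf x',\mathbf y,\mathbf y'$, and put $r=\alpha+\alpha'$ and $s=\beta+\beta'=2N-r$. Laplace expansion gives
\begin{equation}\label{le}
T(\mathbf x,\kappa/\mathbf y;\mathbf x',\kappa/\mathbf y')=\frac{\sum_{J\subseteq[2N],\,|J|=s}\pm\,T_{[2N]\setminus J}(\mathbf x;\mathbf x')\,T_J(\kappa/\mathbf y;\kappa/\mathbf y')}{\prod_{i,j}(\kappa/y_j-x_i)\prod_{i,j}(\kappa/y_j'-x_i')}.
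\end{equation}

It is immediate from the definitions that
$$a\left(\frac\kappa y\right)=-\frac{\zeta\,h(y)}{y^3},\qquad h\left(\frac\kappa y\right)=-\frac{\kappa^3a(y)}{\zeta y^3},\qquad e_i\left(\frac\kappa y\right)=-\frac{\kappa\,e_{1-i}(y)}{y^2}.$$
Consequently, with $c_j=(-1)^{N-1}\zeta^{N-1-2\lfloor(j-1)/2\rfloor}$,
\begin{align*}
P_j(\kappa/y)&=c_j\kappa^{\rho_j}y^{2-3N}P_{2N+1-j}(y),\\
(\hat\sigma P_j)(\kappa/y)&=-c_j\kappa^{\rho_j+1}y^{-3N}(\hat\sigma P_{2N+1-j})(y).
\end{align*}
Since $\Delta(\kappa/\mathbf y)=\pm\kappa^{\binom\beta2}\Delta(\mathbf y)\prod_jy_j^{1-\beta}$, we obtain
\begin{equation}\label{inv}
T_J(\kappa/\mathbf y;\kappa/\mathbf y')=C_J\,\kappa^{\sum_{j\in J}\rho_j+\beta'-\binom\beta2-\binom{\beta'}2}\,T_{2N+1-J}(\mathbf y;\mathbf y').
\end{equation}
Here $C_J$ is, up to sign, a Laurent monomial in $\zeta$ and the entries of $\mathbf y$ and $\mathbf y'$, so it has a finite non-zero limit at $\zeta=-2$. The identities \eqref{le} and \eqref{inv} are obtained for distinct variables and extend to repeated ones by continuity.

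The power of $\kappa$ in \eqref{inv} is maximal for $J=\{r+1,\dots,2N\}$ and for no other $J$. As for the denominator in \eqref{tnk}, \eqref{gv} shows that $G(w,w')$ has exact order $\kappa^2$ if at least one argument is $\xi_1$ or $\xi_2$. The other factors have finite limits that are not identically zero. It follows that
\begin{equation}\label{lim}
\lim_{\zeta\rightarrow-2}\kappa^{-E'}\,T_n^{(\mathbf k)}=\frac{C\,T_{[r]}(\mathbf x;\mathbf x')\,T_{[s]}(\mathbf y;\mathbf y')\big|_{\zeta=-2}}{\prod_{j=1}^mx_j^{2k_0^-}(x_j+2)^{2k_3^-}},
\end{equation}
where $C\neq0$ is a constant and
$$E'=\sum_{j=r+1}^{2N}\rho_j+\beta'-\binom\beta2-\binom{\beta'}2-\alpha\beta-\alpha'\beta'-2(\alpha\beta'+\alpha'\beta+\beta\beta').$$
By Lemma \ref{tl}, the right-hand side of \eqref{lim} is non-zero at $x_1=\dots=x_m=1$.

It remains to identify the exponent. Let $d=\beta-\beta'=k_1+k_2$. From $\rho_j+\rho_{2N+1-j}=3N-2$ and $\sum_{j=1}^s\rho_j=\binom s2+\lfloor(s-1)^2/4\rfloor$ we get
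$$\sum_{j=r+1}^{2N}\rho_j=s(3N-2)-\binom s2-\beta'(\beta-1)-\left\lfloor\frac{(d-1)^2}4\right\rfloor.$$
Substituting this and $\alpha=2N-\alpha'-\beta-\beta'$ gives
$$E'=d\,(N-\alpha'-\beta'-1)-\left\lfloor\frac{(d-1)^2}4\right\rfloor.$$
Since $N-\alpha'-\beta'=n$, we have $E'=E$.\qed

\section{Comparison of notation}\label{cns}

\subsection{Definitions}

Our $P_j$, $\hat\sigma$, $T$ and $T_n^{(\mathbf k)}$ are those of \cite[\S2.5--2.8]{r1}, and \eqref{xe} describes the functions $x$ and $\zeta$ of \cite[\S2.4]{r1}. We have dropped a factor $\ti/\sqrt3$ from $\sigma$.

The conditions \eqref{dc} are phrased differently in \cite{r1}. Let $g_j(z)=f(z+\gamma_j)$ for $j=0,3$ and $g_j(z)=e^{6\pi\ti nz}f(z+\gamma_j)$ for $j=1,2$. It is required there that, at $z=0$, the even part of $g_j(z+1/3)$ is regular and the odd part has order at least $2k_j+1$. If $f$ satisfies \eqref{da} and \eqref{db}, then each $g_j$ satisfies \eqref{da}. The two parts are then $\sigma g_j/2$ and $-g_j/2$, so the definitions agree.

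\subsection{Exceptional moduli}

The dimension formula is stated in \cite[Thm.~2.4]{r1} with no condition on $\tau$. It is deduced from the non-vanishing of $T_n^{(\mathbf k)}$ as a function of both $\zeta$ and the variables, and should be read as a statement about generic $\tau$. Theorem~\ref{mt} shows that no condition is needed when $m\geq1$.

For $m=0$, exceptions do occur. Take $n=-1$ and $\mathbf k=(-2,0,0,0)$, so that $N=1$. If $\zeta^2+\zeta+1=0$, then $\hat\sigma P_2=xe_1(x)$ has a double zero at $\xi_0$, so $P_2\in K$. By \S\ref{lbs}, $\Theta_n^{\mathbf k}\neq\{0\}$. Such $\tau$ exist, because $\zeta$ is a Hauptmodul whose values at the cusps are $-2,-1,-1/2,0,1,\infty$ \cite[\S2.9]{r1}. This last fact is used only for the present example.

\end{document}
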